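\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\thEB}{\hat\theta^{\mathrm{EB}}}
\newcommand{\thR}{\hat\theta^{\mathrm{R}}}
\newcommand{\etaEB}{\hat\eta_{\mathrm{EB}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\MSE}{MSE}
\DeclareMathOperator{\XMSE}{XMSE}
\allowdisplaybreaks

\begin{document}
\title{Excess Mean Squared Error of Empirical Bayes Estimators Without Regularity of the Hyper-Parameter Estimator}
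\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The excess mean squared error (XMSE) is the coefficient of $N^{-2}$ in the risk difference between an empirical Bayes estimator and the maximum likelihood estimator. Its known expressions require Gaussian noise and a hyper-parameter estimator that depends smoothly on the data. We remove both requirements. First, we expand the risk for an arbitrary hyper-parameter estimator. Second, for marginal likelihood maximization over an arbitrary set, we prove that the XMSE is given by two derivatives of the upper envelope of the weighting functions, at almost every parameter near which the relevant weighting functions are smooth. The optimal hyper-parameter may be non-unique, degenerate, on the boundary or not attained. At the exceptional parameters the risk difference can have any order between $N^{-2}$ and $N^{-3/2}$, and we characterize when it is $O(N^{-2})$. Third, for Stein's unbiased risk estimation and generalized cross-validation over an arbitrary set of kernels, we derive the second-order risk for almost every parameter and limiting Gram matrix. These two methods differ when the noise is skewed. Two counterexamples mark the limits of the results.
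\end{abstract}

\begin{IEEEkeywords}
Empirical Bayes estimators, high-order asymptotic theory, mean squared error, hyper-parameter estimator, semiconvex functions.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{E}{mpirical} Bayes (EB) estimation uses the data twice: to select a weighting (prior) function from a family, and to compute the posterior mean. Kernel-based regularization in system identification is a prominent instance \cite{PDCDL14}. With a fixed number of parameters, EB and maximum likelihood (ML) estimators typically agree to first order, so comparing them is a problem of high-order asymptotics \cite{Ghosh}.

For linear regression with Gaussian noise, Ju, Wahlberg and Hjalmarsson \cite{JWH} introduced the excess mean squared error (XMSE) for this comparison. Their main result, \cite[Theorem 2]{JWH}, expresses it through the limits of the hyper-parameter estimator and of its derivative at the true parameter. They apply it to the scaled EB, Stein's unbiased risk estimation (SURE) and generalized cross-validation (GCV) methods, assuming a compact hyper-parameter set and a nondegenerate stationary optimum. The limiting cost functions of the unscaled EB and SURE methods had been found in \cite{MCL}.

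The XMSE has since been used to design estimators \cite{JWHb,CZ,JWHWH}. The closest result to ours is \cite[Theorems 1--2]{JWHWH}. It treats marginal likelihood maximization for general weighting families, and shows that the XMSE equals that of the Bayes estimator whose weighting function is the upper envelope of the family. It assumes Gaussian noise, a compact hyper-parameter set, three derivatives jointly in the parameter and the hyper-parameter, and a unique, interior, nondegenerate optimum. The role of the hyper-parameter that maximizes the prior density at the true parameter was identified earlier in \cite{PRS}, see also \cite{RRP}.

These conditions on the optimum exclude active constraints, choices among finitely many kernels, and over-parameterized families. They are also hard to verify, as the costs are not convex. We ask what holds without them.

Our main tool is Alexandrov's theorem on the second derivatives of convex functions. Hansen and Sokol \cite{HS} used it to study the degrees of freedom of least squares over a closed set, and the risk caused by jumps of a selection rule is studied in \cite{HS,Tib,TR}. The additional difficulty here is that the finite-sample cost differs from its limit by $O(N^{-1})$, which is as large as the quadratic term that has to be identified. For SURE, we also recover the optimizer from the gradient of the optimal value. This device is familiar from optimal transport \cite{GM}, and is related to the uniqueness criterion in \cite{Cox}.

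All results allow non-Gaussian noise with a finite fourth moment. Our contributions are the following.
\begin{enumerate}
\item We expand the risk for every hyper-parameter estimator (Theorem \ref{thm:general}). This extends \cite[Theorem 2]{JWH} and corrects it: the hypothesis stated there is not sufficient.
\item For marginal likelihood maximization, we prove the XMSE formula at almost every parameter, with no condition on the hyper-parameter set or on the optimum (Theorem \ref{thm:ae}). We also describe the risk at all exceptional parameters (Theorem \ref{thm:every}).
\item For SURE and GCV, we treat every set of kernels, for almost every parameter and limiting Gram matrix (Theorem \ref{thm:sure}). For the stable spline and tuned/correlated kernels we treat every limiting Gram matrix.
\item We show that our smoothness condition cannot be relaxed to a bound on second derivatives, and that for SURE over a general set of kernels some Gram matrices must be excluded.
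\end{enumerate}

Section \ref{sec:setup} defines the estimators. Section \ref{sec:main} treats general weighting families and Section \ref{sec:kernel} treats kernels. Section \ref{sec:counter} gives the counterexamples, and Section \ref{sec:conclusion} concludes. All proofs are in Appendix A.

\textbf{Notation.} The Euclidean norm is $|\cdot|$, the spectral norm is $\|\cdot\|$, and $\Rightarrow$ is convergence in distribution. The $k$th unit vector is $e_k$. Positive constants $c,C$ do not depend on $N$ and may change from line to line. A function $f$ is \emph{semiconvex} if $f(x)+C|x|^2$ is convex for some $C$. It has a \emph{second-order expansion} $(p,H)$ at $x$ if $H=H^\top$ and $f(x+h)=f(x)+p^\top h+\frac12h^\top Hh+o(|h|^2)$. All estimators are assumed measurable.

\section{Empirical Bayes Estimation of Linear Regression Parameters}\label{sec:setup}

Consider the model $Y=\Phi\theta_0+E$, where $\theta_0\in\R^n$ and $\Phi\in\R^{N\times n}$ has rows $\phi_1^\top,\dots,\phi_N^\top$.

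\begin{assumption}\label{asp:model}
\begin{enumerate}
\item[]
\item The order $n$ is fixed. The matrix $\Phi$ is deterministic, $\Phi^\top\Phi/N\to\Sigma\succ0$, and $\max_k|\phi_k|^2=o(N)$.
\item The entries of $E$ are independent, with a fixed common law that has mean zero, known variance $\sigma^2>0$, third moment $\mu_3$ and a finite fourth moment.
\end{enumerate}
\end{assumption}

The condition on the rows follows from the convergence of $\Phi^\top\Phi/N$ if they come from one infinite sequence, as in the finite impulse response (FIR) model of \cite{JWH}. All estimators are built from the Gaussian likelihood, whatever the true noise law. In particular, the ML estimator is $X=(\Phi^\top\Phi)^{-1}\Phi^\top Y$. We put
\begin{gather*}
t=N^{-1/2},\quad V_N=N\sigma^2(\Phi^\top\Phi)^{-1},\quad V=\sigma^2\Sigma^{-1},\\
Z_N=\sqrt N(X-\theta_0),\quad Z\sim\mathrm N(0,V),\quad \bar\phi_N=\tfrac1N\textstyle\sum_k\phi_k .
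\end{gather*}
With $\MSE(\hat\theta)=\E|\hat\theta-\theta_0|^2$, define
\[
\Delta_N=N^2[\MSE(\hat\theta)-\MSE(X)],\qquad \XMSE=\lim_{N\to\infty}\Delta_N .
\]

\subsection{Empirical Bayes and regularized estimators}

A weighting family is a collection of nonzero Borel measures $\pi_\eta$ on $\R^n$, indexed by an arbitrary set $\cD$. We impose a tail condition, which always holds for probability measures.

\begin{assumption}\label{asp:tail}
There is $a>0$ with $\sup_\eta\int e^{-a|\theta|^2}\pi_\eta(d\theta)<\infty$.
\end{assumption}

Let $m_N(x|\eta)$ be the convolution of $\pi_\eta$ with the density of $\mathrm N(0,t^2V_N)$. Differentiation under the integral shows that the posterior mean is
\begin{equation}\label{eq:tweedie}
\thEB(\eta)=X+t^2V_N\nabla\log m_N(X|\eta).
\end{equation}
The marginal likelihood is $m_N(X|\eta)$ times a factor free of $\eta$. We write $\etaEB$ for any estimator with
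\[
\log m_N(X|\etaEB)\ge\sup_{\eta\in\cD}\log m_N(X|\eta)-o(t^2).
\]
Such tolerances are always deterministic. Exact maximizers, with ties broken in any way, are included.

For kernel-based regularization, the family is $\{\mathrm N(0,P):P\in\cP\}$. Here $\cP$ is any nonempty set of positive definite matrices, to which the zero matrix may be added. Then \eqref{eq:tweedie} becomes
\[
\thR=X-t^2V_NR_NX,\qquad R_N=R_N(P)=(P+t^2V_N)^{-1}.
\]
Fix $\alpha>0$, and put $Q=\Phi P\Phi^\top+\sigma^2I$ and $d=\Tr(\Phi P\Phi^\top Q^{-1})$. The scaled costs of \cite{JWH} are
\begin{align*}
F_{\rm EB}&=Y^\top Q^{-1}Y+\alpha\log\det Q,\\
F_{\rm SURE}&=|Y-\Phi\thR|^2+2\alpha\sigma^2d,\\
F_{\rm GCV}&=|Y-\Phi\thR|^2\,\nu(d),
\end{align*}
where $\nu(d)=1+\alpha[(1-d/N)^{-2}-1]$. The first is minimized over $\cP$ up to $o(t^2)$, and the other two up to $o(t^4)$.

\subsection{Motivating example}\label{subsec:motivating}

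Let $s(\eta)$ and $H(\eta)$ be the gradient and Hessian at $\theta_0$ of the log density of $\pi_\eta$, and let $s'$ be the Jacobian of $s$. Suppose that $\hat\eta$ is a function of $X$ whose value and Jacobian at $X=\theta_0$ tend to $\eta_\star$ and $D$. In our notation, \cite[Theorem 2]{JWH} states that
\begin{equation}\label{eq:old}
\XMSE=|Vs|^2+2\Tr(V^2H)+2\Tr(Vs'DV),
\end{equation}
with $s,H,s'$ evaluated at $\eta_\star$.

Take $n=1$, $V=1$, $\theta_0=1$, Gaussian noise and $\pi_\eta=\mathrm N(0,\eta)$ with $\eta\in[1,2]$. The marginal likelihood is maximized by the projection of $X^2-t^2V_N$ onto $[1,2]$. For each $N$, this equals $1$ in a neighborhood of $X=1$. Hence $\eta_\star=1$ and $D=0$, and \eqref{eq:old} gives $-1$. But Corollary \ref{cor:linear} below applies with $U=\max(2Z,0)$, and shows that the XMSE is $+1$. So \eqref{eq:old} predicts a gain where there is a loss. The reason is that the derivative describes $\hat\eta$ on a neighborhood of size $t^2$, whereas $X$ fluctuates on the scale $t$.

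\subsection{Smoothness of the weighting functions}

We need smoothness in $\theta$ only. Call $\cD_0\subset\cD$ \emph{smooth on a closed ball $B$} if each $\pi_\eta$, $\eta\in\cD_0$, has a density $e^{l_\eta}$ on $B$, and the closure $\cK$ of $\{l_\eta:\eta\in\cD_0\}$ in $C^2(B)$ is compact. A uniform bound in $C^3(B)$ is sufficient. The \emph{envelope} is
\[
\ell(\theta)=\sup_{\eta\in\cD_0}l_\eta(\theta)=\max_{l\in\cK}l(\theta).
\]

Let $\Omega$ be the set of points $\theta_0$ for which there are a closed ball $B$ with $\theta_0$ in its interior, a nonempty $\cD_0$ that is smooth on $B$, and $c_0<e^{\ell(\theta_0)}$, such that $\pi_\eta(d\theta)\le c_0\,d\theta$ on $B$ for all $\eta\notin\cD_0$. Thus only the weighting functions that compete for the maximum have to be smooth. The set $\Omega$ is open. Near $\theta_0$, $e^\ell$ is the density of the smallest measure that dominates the family, so it does not depend on these choices.

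If $\cD$ is compact and the densities are positive and, with their first two $\theta$-derivatives, jointly continuous, then $\Omega=\R^n$. For products of Laplace densities with a common scale ranging over $(0,\infty)$, $\Omega$ contains every point with no zero coordinate. Unbounded sets of kernels are treated in Lemma \ref{lem:region}.

\section{Excess MSE of an Empirical Bayes Estimator}\label{sec:main}

\subsection{XMSE for an arbitrary hyper-parameter estimator}

The first result assumes nothing about $\hat\eta$, not even that it is a function of $X$.

\begin{theorem}\label{thm:general}
Let Assumptions \ref{asp:model}--\ref{asp:tail} hold, and let $\cD$ be smooth on a ball centered at $\theta_0$. For every hyper-parameter estimator $\hat\eta$, the estimator $\thEB(\hat\eta)$ satisfies
\begin{equation}\label{eq:general}
\Delta_N=\E|Vs(\hat\eta)|^2+2\E[Z_N^\top VH(\hat\eta)Z_N]+2\Lambda_N+o(1),
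\end{equation}
where $\Lambda_N=\sqrt N\,\E[Z_N^\top V_Ns(\hat\eta)]$. In particular, $\Delta_N=O(\sqrt N)$. If $s(\hat\eta)$ and $H(\hat\eta)$ converge in probability to constants $s_\star$ and $H_\star$, then a finite XMSE exists if and only if $\Lambda_N$ converges, and
\[
\XMSE=|Vs_\star|^2+2\Tr(V^2H_\star)+2\lim\Lambda_N .
\]
\end{theorem}

\begin{corollary}\label{cor:linear}
Suppose in addition that $\cD$ lies in a Euclidean space, that $H$ is continuous at $\eta_\star\in\cD$, and that $s$ has a $C^1$ extension near $\eta_\star$. Let $\eta_N\in\cD$ be deterministic with $\eta_N\to\eta_\star$. If $U_N=\sqrt N(\hat\eta-\eta_N)$ is bounded in $L^2$ and $(Z_N,U_N)\Rightarrow(Z,U)$, then \eqref{eq:old} holds with $D=\E[UZ^\top]V^{-1}$.
\end{corollary}

The original form of \eqref{eq:old} is the case $U=DZ$. In general, the derivative has to be replaced by the regression coefficient of $U$ on $Z$.

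\subsection{XMSE of marginal likelihood maximization at almost every parameter}

For $\etaEB$, the convergence required in Theorem \ref{thm:general} need not be assumed. This is our main result.

\begin{theorem}\label{thm:ae}
For every weighting family satisfying Assumption \ref{asp:tail}, there is a Lebesgue null set $\cN$, depending only on the family, with the following property. At each $\theta_0\in\Omega\setminus\cN$, the envelope $\ell$ has a second-order expansion $(p,H)$, and
\begin{equation}\label{eq:main}
\XMSE(\thEB(\etaEB))=|Vp|^2+2\Tr(V^2H)
\end{equation}
for every design and noise law satisfying Assumption \ref{asp:model} and every choice of $\etaEB$. The formula also holds at every $\theta_0\in\Omega$ at which $\ell$ has a second-order expansion and only one $l\in\cK$ attains the maximum.
\end{theorem}

\begin{remark}
Under the assumptions of \cite[Theorem 1]{JWHWH}, the implicit function theorem shows that $\ell$ is $C^2$ near $\theta_0$. So the last sentence of Theorem \ref{thm:ae} contains that result. In general, if $l\in\cK$ attains the maximum at $\theta_0$, then $\ell-l$ has a minimum there, so $p=\nabla l(\theta_0)$ and $H\succeq\nabla^2l(\theta_0)$. The cost $2\Tr[V^2(H-\nabla^2l(\theta_0))]$ of estimating the hyper-parameter is therefore nonnegative.
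\end{remark}

The same null set serves when $V_N$ is replaced by a random matrix.

\begin{corollary}\label{cor:random}
Let the $\pi_\eta$ be probability measures, and drop Assumption \ref{asp:model}. Let $X$ be any statistic, let $V_N\to V\succ0$ be deterministic, and let a random $\hat V\succ0$ be used in place of $V_N$ in $m_N$ and \eqref{eq:tweedie}. Suppose that $Z_N\Rightarrow\mathrm N(0,\Gamma)$, and that $Z_N$, $\sqrt N(\hat V-V_N)$ and $\cond(\hat V)$ are bounded in $L^q$ for every finite $q$. Then, for $\theta_0\in\Omega\setminus\cN$,
\[
\Delta_N=|Vp|^2+2\Tr(VH\Gamma)+2\sqrt N\,p^\top\E[\hat VZ_N]+o(1).
\]
\end{corollary}

For example, let Assumption \ref{asp:model} hold with noise that has a density and all moments, and estimate $\sigma^2$ by $|Y-\Phi X|^2/(N-n)$. By \eqref{eq:skew} below, this adds $2\mu_3\sigma^{-4}p^\top V^2\bar\phi_N$ to \eqref{eq:main}, which is zero for symmetric noise. The corollary also allows regressors that depend on past outputs, provided that its moment conditions are verified.

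\subsection{XMSE of marginal likelihood maximization at every parameter}

Fix $\theta_0\in\Omega$, and let $p$ be the gradient at $\theta_0$ of some $l\in\cK$ that attains the maximum there. Define
\begin{align}
\cL(f)&=\E[(|Z|^2-\Tr V)f(Z)],\nonumber\\
g(l)&=\tfrac12\Tr\{V[\nabla^2l+\nabla l\,\nabla l^\top](\theta_0)\},\nonumber\\
q_t(z)&=t^{-2}\Big\{\max_{l\in\cK}[l(\theta_0+tz)+t^2g(l)]\nonumber\\
&\hspace{26mm}-\ell(\theta_0)-tp^\top z\Big\},\label{eq:qt}
\end{align}
with $q_t(z)=0$ if $\theta_0+tz\notin B$. The directional derivative $\ell'(\theta_0;z)$ exists because $\ell$ is semiconvex.

\begin{theorem}\label{thm:every}
Under Assumptions \ref{asp:model}--\ref{asp:tail}, the following hold for $\thEB(\etaEB)$ at every $\theta_0\in\Omega$.
\begin{enumerate}
\item We have $\Delta_N/\sqrt N\to2\cL(\ell'(\theta_0;\cdot))$. This limit is zero if $\ell$ is differentiable at $\theta_0$, and strictly positive otherwise.
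\item The sequence $\Delta_N$ is bounded if and only if
\begin{equation}\label{eq:quad}
\ell(\theta_0+h)=\ell(\theta_0)+p^\top h+O(|h|^2).
\end{equation}
If \eqref{eq:quad} holds, then $\Delta_N=|Vp|^2+2\cL(q_t)+o(1)$. If it fails, then $\limsup\Delta_N=+\infty$.
\item Suppose that $\cD_0$ and $(\theta,\eta)\mapsto l_\eta(\theta)$ are definable in an o-minimal expansion of the real field. Then the XMSE exists in $(-\infty,+\infty]$. If \eqref{eq:quad} holds, $q_t$ has a pointwise limit $q$ and
\[
\XMSE=|Vp|^2+2\cL(q).
\]
Otherwise $\Delta_N\to+\infty$, with exact order
\[
N\max_{|h|=t}[\ell(\theta_0+h)-\ell(\theta_0)-p^\top h].
\]
\end{enumerate}
\end{theorem}

By Wilkie's theorem \cite{Wilkie}, the last item covers all families described by finitely many polynomial inequalities, exponentials and logarithms. For a compact semialgebraic set of positive definite kernels, the XMSE thus exists, possibly as $+\infty$, at \emph{every} $\theta_0\in\R^n$.

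\begin{example}
If exactly two members of $\cK$ attain the maximum at $\theta_0$, and their gradients differ by $v\ne0$, then
\[
N^{3/2}[\MSE(\thEB)-\MSE(X)]\to\sqrt{2/\pi}\,\frac{|Vv|^2}{\sqrt{v^\top Vv}} .
\]
So the order $\sqrt N$ in Theorem \ref{thm:general} is attained, and EB is eventually worse than ML at such a tie. For intermediate orders, take $n=1$, $\theta_0=0$, $k>2$ and $l_\eta(\theta)=-\theta^2/2+\eta\theta-|\eta|^k$ with $|\eta|\le1$. Near zero, $\ell(\theta)=-\theta^2/2+c|\theta|^{k/(k-1)}$. The risk difference has exact order $N^{-\beta}$ with $\beta=1+k/(2k-2)$, which takes every value in $(3/2,2)$.
\end{example}

\section{Excess MSE of Kernel-Based Regularized Estimators}\label{sec:kernel}

The set $\cP$ need not be bounded, closed or bounded away from singular matrices. Define
\[
\Omega_{\cP}=\Big\{\theta:\inf_{P\in\cP\setminus\{0\}}\theta^\top P^{-1}\theta/\|P^{-1}\|>0\Big\}.
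\]
The stable spline (SS) and tuned/correlated (TC) kernels \cite{PDCDL14} are $P=cK(\gamma)$, where $[K(\gamma)]_{k,l}$ equals
\[
\tfrac12\gamma^{k+l+\max(k,l)}-\tfrac16\gamma^{3\max(k,l)}\quad\text{and}\quad\gamma^{\max(k,l)},
\]
respectively. We take $n\ge2$ and the full domain $c\ge0$, $0\le\gamma<1$.

\begin{lemma}\label{lem:region}
The set $\Omega_\cP$ is open and contained in $\Omega$. If the nonzero kernels have bounded condition numbers, then $\Omega_\cP=\R^n\setminus\{0\}$. For the SS and TC kernels, the complement of $\Omega_\cP$ is a union of two proper linear subspaces.
\end{lemma}

\subsection{XMSE with the scaled EB hyper-parameter estimator}

\begin{corollary}\label{cor:scaled}
Let $\thR$ be tuned by $F_{\rm EB}$. Then Theorems \ref{thm:ae} and \ref{thm:every} hold with $\Omega_\cP$ in place of $\Omega$ and
\begin{align*}
l_P(\theta)&=-\tfrac12(\theta^\top P^{-1}\theta+\alpha\log\det P),\\
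g(l_P)&=\tfrac12[\theta_0^\top P^{-1}VP^{-1}\theta_0-\alpha\Tr(VP^{-1})].
\end{align*}
Item 3) of Theorem \ref{thm:every} applies whenever $\cP$ is semialgebraic, and in particular to the SS and TC kernels.
\end{corollary}

\subsection{XMSE with the scaled SURE and GCV hyper-parameter estimators}

Here the estimator is no longer determined by the $\theta$-gradient of the optimal cost. It is, however, determined by the joint gradient in $\theta$ and $V$. For $A\succ0$, put
\begin{align*}
W(x,A,R)&=x^\top RARx-2\alpha\Tr(AR),\\
w(x,A)&=\inf_{P\in\cP\setminus\{0\}}W(x,A,P^{-1}).
\end{align*}
For $x\in\Omega_\cP$, let $u(x)=Rx$, where $R$ is any minimizer of $W(x,V,\cdot)$ over the closure of $\{P^{-1}:P\in\cP\setminus\{0\}\}$.

\begin{theorem}\label{thm:sure}
Let Assumption \ref{asp:model} hold and $\theta_0\in\Omega_\cP$. Suppose that
\begin{enumerate}
\item[(a)] $w$ has a second-order expansion at $(\theta_0,V)$ and $V_N-V=O(N^{-1/2})$, or
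\item[(b)] $w$ is $C^2$ near $(\theta_0,V)$.
\end{enumerate}
Then $u$ is differentiable at $\theta_0$. With $u_0=u(\theta_0)$ and Jacobian $J$, the SURE-tuned and GCV-tuned estimators satisfy
\begin{align}
\XMSE_{\rm SURE}&=|Vu_0|^2-2\Tr(V^2J),\label{eq:sure}\\
\Delta_{N,\rm GCV}&=\XMSE_{\rm SURE}\nonumber\\
&\quad-\frac{\mu_3}{\sigma^4}\,\bar\phi_N^\top V^2(u_0-J\theta_0)+o(1).\label{eq:gcv}
\end{align}
For every $\cP$, the expansion in (a) exists for Lebesgue almost every pair $(\theta_0,V)$ with $\theta_0\in\Omega_\cP$ and $V\succ0$.
\end{theorem}

For Gaussian noise, SURE and GCV have the same XMSE, as found in \cite{JWH} in the regular case. For skewed noise and inputs with nonzero mean, they generally do not. If $\cP$ is closed under scaling, then $u$ is homogeneous of degree $-1$, so $u_0-J\theta_0=2u_0$ in \eqref{eq:gcv}.

In an FIR model, $\Sigma$ is a Toeplitz matrix, and a statement for almost every $V$ does not apply to it. The next result closes this gap for the two standard kernels.

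\begin{corollary}\label{cor:sstc}
For the SS and TC kernels and every $V\succ0$, condition (b) holds for almost every $\theta_0\in\R^n$.
\end{corollary}

\section{Counterexamples}\label{sec:counter}

The first example shows that compactness in $C^2(B)$ cannot be replaced in Theorem \ref{thm:ae} by a bound on the second derivatives.

\begin{example}\label{ex:smooth}
Let $n=1$ and $V_N=1$, with Gaussian noise. Let $\chi\ne0$ be smooth, odd and supported in $\{1<|v|<2\}$, with $0\le\chi\le1$ on $(0,\infty)$. Put $t_j=1/j!$. For $\eta\in\R$, let $\pi_\eta$ have the density
\[
e^{-(\theta-\eta)^2/2}+\frac16\sum_{j\ge2}t_j^2\cos\Big(\frac{\eta}{t_j}\Big)\chi\Big(\frac{\theta-\eta}{t_j}\Big).
\]
These densities are positive, have the same total mass, and have uniformly Lipschitz first derivatives. Their envelope is constant, so \eqref{eq:main} would give zero. Yet, for exact marginal likelihood maximization, $\Delta_N$ has no limit for almost every $\theta_0$.
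\end{example}

The second example shows that the analogue of Theorem \ref{thm:ae} for SURE, with a null set of parameters for each fixed $V$, is false.

\begin{example}\label{ex:sure}
Let $n=3$ and $\alpha=1$. Let $O_\gamma$ be the rotation by $\gamma$ about the third axis, and put
\[
R_1=\diag(7-\sqrt3,\sqrt{10},\sqrt3),\quad
R_2=\begin{bmatrix}4&0&1\\0&\sqrt{10}&0\\1&0&3\end{bmatrix}.
\]
Take the compact set $\cP=\{O_\gamma R_i^{-1}O_\gamma^\top:i=1,2,\ |\gamma|\le1\}$ and regression matrices (not of FIR form) with
\[
V_N=I+(-1)^Nt\,(R_1-R_2).
\]
For every $\theta_0$ in a neighborhood of $e_2$, the SURE-tuned estimator has different limits of $\Delta_N$ along even and odd $N$.
\end{example}

\section{Conclusion}\label{sec:conclusion}

For marginal likelihood maximization, the XMSE formula needs neither Gaussian noise nor any condition on the optimal hyper-parameter. It holds at almost every point of $\Omega$, and the envelope decides at every point of $\Omega$ whether the risk difference is $O(N^{-2})$. For SURE and GCV, similar formulas hold generically in the parameter and the Gram matrix. They hold for every Gram matrix with the SS and TC kernels, but not with every set of kernels.

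Theorems \ref{thm:ae}--\ref{thm:sure} do not cover parameters at which competing weighting functions are singular, such as $\theta_0=0$ with a free scale, or zero coefficients under a Laplace weighting. Orders $n$ that grow with $N$ also remain to be studied.

\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}

Throughout, $N$ is large. We use the following classical facts.
\begin{itemize}
\item A semiconvex function has a second-order expansion almost everywhere (Alexandrov's theorem \cite{EG}).
\item Locally uniformly bounded functions that are semiconvex with a common constant are locally equi-Lipschitz \cite[Section 10]{Rock}. Hence they have locally uniformly convergent subsequences, and pointwise convergence is locally uniform.
\item A function on $(0,1)$ that is definable in an o-minimal structure is monotone near zero. Derivatives and suprema of definable functions are definable. A semialgebraic union of sets of dimension at most $j$, indexed by a set of dimension at most $i$, has dimension at most $i+j$ \cite{vdD}.
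\end{itemize}

\subsection*{A.1. Preliminary lemmas}

\begin{lemma}\label{lem:risk}
We have $Z_N\Rightarrow Z$, and $|Z_N|^4$ is uniformly integrable. Suppose that $\hat\theta=X+t^2V_N\hat s$ satisfies
\begin{equation}\label{eq:growth}
|\hat\theta|\le C(1+|X|).
\end{equation}
Let $p_N$ be bounded and deterministic, $\xi_N=\sqrt N(\hat s-p_N)$, $r>0$ and $G=\{|X-\theta_0|\le r\}$. Then
\begin{equation}\label{eq:risk}
\Delta_N=\E[(|V_N\hat s|^2+2Z_N^\top V_N\xi_N)1_G]+o(1).
\end{equation}
\end{lemma}

\begin{IEEEproof}
For fixed $v$, we have $v^\top Z_N=\sum_kc_kE_k$ with $\max_k|c_k|\to0$ and $\sigma^2\sum_k c_k^2=v^\top V_Nv$. Lindeberg's theorem gives $Z_N\Rightarrow Z$. Also
\[
\E(v^\top Z_N)^4=3(v^\top V_Nv)^2+(\E E_1^4-3\sigma^4)\textstyle\sum_kc_k^4
\]
tends to $\E(v^\top Z)^4$, which gives uniform integrability. Next,
\begin{align}
&N^2(|\hat\theta-\theta_0|^2-|X-\theta_0|^2)\nonumber\\
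&\quad=|V_N\hat s|^2+2Z_N^\top V_N\xi_N+2\sqrt NZ_N^\top V_Np_N.\label{eq:loss}
\end{align}
Off $G$, the left side is at most $C|Z_N|^4$ in absolute value, by \eqref{eq:growth}. Since $\E Z_N=0$, we also have $\sqrt N|\E[Z_N1_G]|\le r^{-1}\E[|Z_N|^21_{G^c}]$. Both contributions tend to zero.
\end{IEEEproof}

\begin{lemma}\label{lem:laplace}
Let $\cD_0$ be smooth on $B$. Uniformly for $\eta\in\cD_0$, for $x$ in a compact subset of the interior of $B$, and for $V_N$ in a compact set of positive definite matrices,
\begin{gather*}
\log m_N=l_\eta+\tfrac{t^2}2\Tr[V_N(\nabla^2l_\eta+\nabla l_\eta\nabla l_\eta^\top)]+o(t^2),\\
\nabla\log m_N=\nabla l_\eta+o(t),\qquad\nabla^2\log m_N=O(1).
\end{gather*}
Moreover, \eqref{eq:growth} holds for $\thEB(\etaEB)$. If $\cD$ is smooth on $B$, it holds for every $\thEB(\hat\eta)$.
\end{lemma}

\begin{IEEEproof}
By Assumption \ref{asp:tail}, the complement of $B$ contributes $O(e^{-cN})$ to $m_N$ and its first two derivatives. Let $\pi=e^{l_\eta}1_B$, $A=V_N$ and $\varepsilon\sim\mathrm N(0,A)$. Up to this error, $m_N$, $\nabla m_N$ and $\nabla^2m_N$ are the expectations of $\pi(x+t\varepsilon)$ multiplied by
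\[
1,\qquad t^{-1}A^{-1}\varepsilon,\qquad t^{-2}(A^{-1}\varepsilon\varepsilon^\top A^{-1}-A^{-1}).
\]
Expand $\pi(x+t\varepsilon)$ to second order. The Hessians have a common modulus of continuity, and the odd moments of $\varepsilon$ vanish. So the three quantities are $\pi+\frac{t^2}2\Tr(A\nabla^2\pi)+o(t^2)$, $\nabla\pi+o(t)$ and $\nabla^2\pi+o(1)$. As $\pi$ is bounded below on $B$, the expansions follow.

For \eqref{eq:growth}, put $k(\theta)=\exp[-\frac N2(\theta-X)^\top V_N^{-1}(\theta-X)]$. In both cases,
\[
\textstyle\int k\,d\pi_{\hat\eta}\ge c\,e^{-CN(1+|X|)^2}.
\]
For $\etaEB$ this follows by comparison with one fixed $\pi_\eta$, and for smooth $\cD$ it follows from $\inf_\eta\pi_\eta(B)>0$. If $|\theta-X|\ge K(1+|X|)$ with $K\ge1$, then $|\theta|\le2|\theta-X|$, and therefore
\[
|\theta-X|k(\theta)\le e^{-c'NK^2(1+|X|)^2}e^{-a|\theta|^2},
\]
with $c'>0$ independent of $K$. For $c'K^2\ge C$, this region contributes $O(1)$ to the posterior mean of $|\theta-X|$. Its complement contributes at most $K(1+|X|)$.
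\end{IEEEproof}

\begin{lemma}\label{lem:subgrad}
Let $\varrho_N\to\infty$ and $\epsilon_N\to0$. Let $f_N$ be deterministic continuous functions on $\{|z|\le\varrho_N\}$ with $|f_N(z)|\le C(1+|z|^2)$. Let $T_N,\xi_N$ be random vectors. Suppose that, on events $G_N$ with probability tending to one, $|T_N|\le\varrho_N/3$ and
\[
f_N(z)\ge f_N(T_N)+\xi_N^\top(z-T_N)-C|z-T_N|^2-\epsilon_N
\]
for all $|z|\le\varrho_N$. Then $|\xi_N|\le C'(1+|T_N|)$ on $G_N$. If also $f_N\to f$ locally uniformly, $T_N\Rightarrow T$, and $f$ is almost surely differentiable at $T$, then $(T_N,\xi_N)\Rightarrow(T,\nabla f(T))$.
\end{lemma}

\begin{IEEEproof}
For the bound, take $z=T_N+(1+|T_N|)\xi_N/|\xi_N|$. It follows that $(T_N,\xi_N)$ is tight. Any weak limit $(T,\xi)$ satisfies $f(z)\ge f(T)+\xi^\top(z-T)-C|z-T|^2$ almost surely, for all rational $z$ and hence for all $z$. This forces $\xi=\nabla f(T)$.
\end{IEEEproof}

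The next lemma removes the effect of the $O(N^{-1})$ perturbation of the cost. It is essential that one null set serves for all perturbations $g$.

\begin{lemma}\label{lem:stable}
Let $\cK\subset C^2(B)$ be compact and $\ell=\max_{l\in\cK}l$. Let $M(x)$ be the set of maximizers at $x$. For almost every $\theta_0\in B$, the function $\ell$ has a second-order expansion $(p,H)$ at $\theta_0$, and for every continuous $g:\cK\to\R$ the function in \eqref{eq:qt} satisfies
\[
q_t(z)\to g_\star+\tfrac12z^\top Hz,\qquad g_\star=\max_{l\in M(\theta_0)}g(l),
\]
locally uniformly as $t\to0$. The same is true at each interior point where $\ell$ has a second-order expansion and $M(\theta_0)$ is a singleton.
\end{lemma}

\begin{IEEEproof}
Let $(O_j)$ be a countable base of open sets of $\cK$, and put $S_j=\{x\in B:M(x)\cap O_j\ne\emptyset\}$. This set is $\sigma$-compact, being a projection of an open subset of the compact graph of $M$. By the theorems of Alexandrov and Lebesgue, almost every $\theta_0$ is an interior point at which $\ell$ has a second-order expansion, and is a density point of every $S_j$ that contains it. Fix such a point.

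We have
\begin{equation}\label{eq:qtl}
q_t(z)=t^{-2}[\ell(\theta_0+tz)-\ell(\theta_0)-tp^\top z]+b_t(z)
\end{equation}
with $|b_t|\le\max|g|$. The first term tends to $\frac12z^\top Hz$ locally uniformly. The $q_t$ are semiconvex with a common constant, and hence locally equi-Lipschitz. So pointwise convergence suffices.

If $l_t$ attains the maximum in \eqref{eq:qt}, then $b_t(z)\le g(l_t)$, and all limit points of $l_t$ lie in $M(\theta_0)$. Thus $\limsup b_t(z)\le g_\star$.

Conversely, given $\epsilon>0$, choose $O_j$ that meets $M(\theta_0)$ and on which $g>g_\star-\epsilon$. Then $\theta_0$ is a density point of $S_j$. So there are $z_t\to z$ with $\theta_0+tz_t\in S_j$, and for these $b_t(z_t)\ge g_\star-\epsilon$. Equicontinuity of $q_t$ transfers this lower bound to $z$.

If $M(\theta_0)$ is a singleton, all maximizers at $\theta_0+tz$ converge to its element, and the lower bound is immediate.
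\end{IEEEproof}

\subsection*{A.2. Proof of Theorem \ref{thm:general} and Corollary \ref{cor:linear}}

Apply Lemma \ref{lem:risk} with $\hat s=\nabla\log m_N(X|\hat\eta)$, $p_N=0$ and a small $r$. By Lemma \ref{lem:laplace}, on $G$,
\[
|\sqrt N\hat s-\sqrt Ns(\hat\eta)-H(\hat\eta)Z_N|\le o(1)+|Z_N|\,\omega(t|Z_N|),
\]
where $\omega$ is a bounded common modulus of continuity of the Hessians. Insert this in \eqref{eq:risk}. The error vanishes by uniform integrability. The indicator can be removed since $s$ and $H$ are bounded and $\sqrt N\E[|Z_N|1_{G^c}]\to0$. This proves \eqref{eq:general}, and the other claims follow from it.

For the corollary, $\Lambda_N=\E[Z_N^\top V_N\sqrt N(s(\hat\eta)-s(\eta_N))]$. As $s$ is bounded, and Lipschitz near $\eta_\star$, the integrand is at most $C|Z_N||U_N|$ in absolute value, and this is bounded in $L^{4/3}$. The integrand converges in distribution to $Z^\top Vs'U$. Hence $\Lambda_N\to\Tr(Vs'\,\E[UZ^\top])$.

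\subsection*{A.3. Proof of Theorems \ref{thm:ae} and \ref{thm:every}}

\emph{Step 1: localization.} Fix $\theta_0\in\Omega$, and let $r$ be small. For $|x-\theta_0|\le3r$ and $\eta\notin\cD_0$, we have $m_N(x|\eta)\le c_0+O(e^{-cN})$. Some fixed member of $\cD_0$ has $m_N(x|\eta)\ge c_1>c_0$ there. Thus $\etaEB\in\cD_0$ on $G$, and $\hat s=\nabla\log m_N(X|\etaEB)$ is bounded on $G$.

Put $\ell_N=\sup_{\eta\in\cD_0}\log m_N(\cdot|\eta)$. By Taylor's formula for $\log m_N(\cdot|\etaEB)$ and near-optimality, on $G$,
\begin{equation}\label{eq:sub}
\ell_N(x)\ge\ell_N(X)+\hat s^\top(x-X)-C|x-X|^2-o(t^2)
\end{equation}
for $|x-\theta_0|\le3r$. By Lemma \ref{lem:laplace}, the function
\[
\tilde q_N(z)=N[\ell_N(\theta_0+tz)-\ell(\theta_0)-tp^\top z]
\]
differs from $q_t$ by $O(1)$ uniformly for $|tz|\le3r$, and by $o(1)$ locally uniformly.

\emph{Step 2: rescaling.} Suppose that, along a subsequence, numbers $a_N\ge1$ satisfy
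\begin{equation}\label{eq:scale}
|q_t(z)|\le Ca_N(1+|z|^2)\quad\text{for }|tz|\le3r,
\end{equation}
and that $q_t/a_N\to f$ locally uniformly. Under \eqref{eq:scale}, every subsequence has a further subsequence with such a limit. The limit is semiconvex, and it is convex if $a_N\to\infty$.

By \eqref{eq:sub}, Lemma \ref{lem:subgrad} applies to $\tilde q_N/a_N$, $Z_N$ and $\xi_N/a_N$, where $\xi_N=\sqrt N(\hat s-p)$. It gives $|\xi_N|\le Ca_N(1+|Z_N|)$ on $G$, and $(Z_N,\xi_N/a_N)\Rightarrow(Z,\nabla f(Z))$. Gaussian integration by parts gives $\E[Z^\top V\nabla f(Z)]=\cL(f)$. Lemma \ref{lem:risk} now yields
\begin{equation}\label{eq:key}
\frac{\Delta_N}{a_N}\to
\begin{cases}|Vp|^2+2\cL(f),&a_N=1,\\ 2\cL(f),&a_N\to\infty.\end{cases}
\end{equation}

The functional $\cL$ vanishes on affine functions. It is strictly positive on every other convex $f$ of at most quadratic growth. Indeed, the Hessian $S$ of $y\mapsto\E f(y+Z)$ at zero is positive semidefinite and equals $\E[V^{-1}Z\nabla f(Z)^\top]$. Therefore
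\begin{align*}
\cL(f)=\Tr(V^2S)&\ge\lambda_{\min}(V)\,\E[Z^\top\nabla f(Z)]\\
&\ge\lambda_{\min}(V)[\E f(Z)-f(0)]>0 .
\end{align*}

\emph{Step 3: proof of Theorem \ref{thm:ae}.} Cover $\Omega$ by countably many open sets, on each of which one triple $(B,\cD_0,c_0)$ serves. Let $\cN$ be the union of the corresponding null sets from Lemma \ref{lem:stable}. At the points named in the theorem, Step 2 applies with $a_N=1$ and $f(z)=g_\star+\frac12z^\top Hz$. Since $\cL(f)=\Tr(V^2H)$, we obtain \eqref{eq:main}.

\emph{Step 4: proof of Theorem \ref{thm:every}.} For item 1), take $a_N=\sqrt N$. As $\ell$ is Lipschitz, \eqref{eq:qtl} gives \eqref{eq:scale}, with limit $f(z)=\ell'(\theta_0;z)-p^\top z$. This convex function is affine exactly when $\ell$ is differentiable at $\theta_0$.

For item 2), suppose first that \eqref{eq:quad} holds. Then we may take $a_N=1$. Along each subsequence with a limit $f$, dominated convergence gives $\cL(q_t)\to\cL(f)$. So \eqref{eq:key} proves both the boundedness and the expansion.

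Suppose next that \eqref{eq:quad} fails. For a large constant $L$, the function
\[
\psi(h)=\ell(\theta_0+h)-\ell(\theta_0)-p^\top h+L|h|^2
\]
is convex and nonnegative, with $\psi(0)=0$. Put
\[
a_N=\max_{t\le|h|\le3r}\psi(h)/|h|^2 .
\]
Then $a_N\to\infty$. Convexity gives $\psi(tz)\le a_Nt^2\max(1,|z|^2)$, and hence \eqref{eq:scale}.

Call $N$ \emph{good} if this maximum is attained at some $h$ with $|h|\le2t$. There are infinitely many good $N$. To see this, let $h_j$ attain the maximum for $N=j$. Then $h_j\to0$. The integer $N=\lceil|h_j|^{-2}\rceil$ is at most $j$, so $h_j$ attains the maximum for this $N$ too, and $N$ is good for large $j$.

Any limit $f$ along good $N$ is convex and nonnegative, vanishes at zero, and is at least one somewhere in $\{|z|\le2\}$. So it is not affine. By \eqref{eq:key}, $\Delta_N/a_N$ is bounded above and bounded away from zero along large good $N$. In particular, $\limsup\Delta_N=+\infty$.

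For item 3), the maximum in \eqref{eq:qt} equals the supremum over $\cD_0$, so $t\mapsto q_t(z)$ is definable. Under \eqref{eq:quad} it is bounded, and therefore converges. If \eqref{eq:quad} fails, the definable function $s\mapsto\max_{|h|=s}\psi(h)/s^2$ increases to infinity as $s$ decreases to zero. Then $a_N=N\max_{|h|=t}\psi(h)$ for all large $N$, and all large $N$ are good. This gives the stated order.

\subsection*{A.4. Proof of Corollary \ref{cor:random}}

Let $G'=G\cap\{\|\hat V-V_N\|\le N^{-1/4}\}$. The probability of its complement decays faster than any power of $N$. On $G'$, Lemma \ref{lem:laplace} shows that using $\hat V$ changes $\log m_N$ by $o(t^2)$, uniformly over $\cD_0$. So \eqref{eq:sub} remains valid, with $\ell_N$ defined from $V_N$. By Lemmas \ref{lem:subgrad} and \ref{lem:stable}, $\xi_N-HZ_N\to0$ in probability, and $|\xi_N|\le C(1+|Z_N|)$ on $G'$.

Off $G'$, we use a Jensen-type bound like that in \cite{JZ}. Define $k$ as in the proof of Lemma \ref{lem:laplace}, with $\hat V$. Since $1/k$ is convex and $\pi_{\etaEB}$ has mass one,
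\[
1/k(\thEB)\le\Big(\textstyle\int k\,d\pi_{\etaEB}\Big)^{-1}\le Ce^{CN\|\hat V^{-1}\|(1+|X|)^2}.
\]
Hence $|\thEB-X|^2\le C\|\hat V\|+C\cond(\hat V)(1+|X|)^2$. By the Cauchy--Schwarz inequality, the complement of $G'$ is negligible. Take expectations in \eqref{eq:loss} on $G'$, with $\hat V$ in place of $V_N$ and $p_N=p$.

\subsection*{A.5. Proof of Lemma \ref{lem:region} and Corollary \ref{cor:scaled}}

The infimum that defines $\Omega_\cP$ is continuous in $\theta$, so $\Omega_\cP$ is open. On a ball $B$ around $\theta_0\in\Omega_\cP$, we have $x^\top Rx\ge\kappa\|R\|$ for all $R=P^{-1}$ and some $\kappa>0$. The density of $\mathrm N(0,P)$ on $B$ is then at most $(\det R)^{1/2}e^{-\kappa\|R\|/2}$. This is uniformly small unless $M^{-1}I\preceq P\preceq MI$, with $M$ large. The kernels within these bounds form a smooth $\cD_0$, and $\mathrm N(0,0)$ gives no mass to $B$. Hence $\theta_0\in\Omega$. The claim on condition numbers is immediate.

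For SS and TC, $K(\gamma)\succ0$ on $(0,1)$, since it is the covariance of integrated or ordinary Brownian motion at the times $\gamma^k$. The matrix
\begin{equation}\label{eq:Rgamma}
R(\gamma)=K(\gamma)^{-1}/\Tr K(\gamma)^{-1}
\end{equation}
is rational and bounded on $(0,1)$. So it extends analytically to $[0,1]$, with trace one. The complement of $\Omega_\cP$ is $\ker R(0)\cup\ker R(1)$. This proves the lemma.

The lower bound is inherited by $R_N$. Let $v_-I\preceq V_N\preceq v_+I$ and $\lambda=\lambda_{\min}(P)>0$. Then $P+t^2V_N\preceq(1+t^2v_+/\lambda)P$. So $x^\top R_Nx\ge\kappa/(\lambda+t^2v_+)$, while $\|R_N\|\le1/(\lambda+t^2v_-)$. Both bounds also hold for $P=0$, with $\lambda=0$. Thus
\begin{equation}\label{eq:coercive}
x^\top R_N(P)x\ge c\|R_N(P)\|,\qquad x\in B,\ P\in\cP .
\end{equation}
Also $R_N\preceq NV_N^{-1}$, so $\thR$ always satisfies \eqref{eq:growth}. For bounded $R=P^{-1}$,
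\begin{equation}\label{eq:RN}
R_N=R-t^2RV_NR+O(t^4).
\end{equation}

Up to terms free of $P$, $-F_{\rm EB}/2$ is the value at $x=X$ of $-\frac12x^\top R_Nx+\frac\alpha2\log\det R_N$. The gradient of this function at $X$ is $\hat s=-R_NX$. By \eqref{eq:coercive}, its near-maximizers for $x\in B$ have $R_N$, and hence $P$, in a fixed compact set of positive definite matrices. The same holds for the near-maximizers of $l_P(x)$. On that set, \eqref{eq:RN} expands the function as
\[
l_P(x)+\tfrac{t^2}2[x^\top RV_NRx-\alpha\Tr(V_NR)]+O(t^4),
\]
and its Hessian is bounded. These facts give Step 1 of Section A.3, and Steps 2--4 apply unchanged. If $\cP$ is semialgebraic, so is $\cD_0$, and $l_P$ is definable by \cite{Wilkie}.

\subsection*{A.6. Proof of Theorem \ref{thm:sure}}

Write $y=(x,A)$ and $y_0=(\theta_0,V)$. Gradients in $A$ refer to the trace inner product on symmetric matrices.

\emph{Step 1: compactness.} On a small closed ball around $y_0$, the bounds of Section A.5 give
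\[
W(y,R)\ge c\|R\|^2-C\|R\|
\]
both for $R=P^{-1}$ and for $R=R_N(P)$. So all near-minimizers are bounded, and $w=\min_{R\in\mathcal R}W(\cdot,R)$ for a compact subset $\mathcal R$ of the closure of $\{P^{-1}\}$. Thus $-w$ is locally semiconvex, and Alexandrov's theorem gives the last claim of the theorem. By \eqref{eq:RN}, the function $w_N(y)=\inf_PW(y,R_N(P))$ satisfies
\begin{equation}\label{eq:wN}
w_N(y)=\min_{R\in\mathcal R}[W(y,R)+t^2\tilde g(y,V_N,R)]+O(t^4)
\end{equation}
for a polynomial $\tilde g$.

\emph{Step 2: recovering $Rx$ from the gradient.} Let $R$ be symmetric, $u=Rx$ and $b=u^\top Au$. Then
\[
\nabla_xW=2RAu,\quad\nabla_AW=uu^\top-2\alpha R,\quad b=\tfrac12x^\top\nabla_xW .
\]
It follows that
\begin{equation}\label{eq:twist}
[\,bI-(\nabla_AW)A\,]\,u=\alpha\nabla_xW .
\end{equation}
The matrix on the left equals $[(bA^{-1}-uu^\top)+2\alpha R]A$.

Let $R$ be a minimizer at $y_0$. Then $R\ne0$, because $W<0$ at small nonzero $R\succeq0$. So $\theta_0^\top R\theta_0>0$ and $b>0$. By the Cauchy--Schwarz inequality, $bA^{-1}-uu^\top$ is positive semidefinite, with kernel spanned by $Au$. Moreover $RAu\ne0$, since $x^\top RAu=b$. As $R\succeq0$, the matrix in \eqref{eq:twist} is invertible.

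Every minimizer at $y_0$ has $\nabla W(y_0,R)=\nabla w(y_0)$. Solving \eqref{eq:twist} thus gives a smooth map $\Psi$, defined near $(y_0,\nabla w(y_0))$, such that
\begin{equation}\label{eq:Psi}
Rx=\Psi(y,\nabla W(y,R))
\end{equation}
whenever the argument lies in its domain. Since $2\alpha R=uu^\top-\nabla_AW$, the minimizer at $y_0$ is unique. By \eqref{eq:wN}, $N(w_N-w)$ is bounded, and it tends to a constant as $N\to\infty$ and $y\to y_0$.

\emph{Step 3: the two costs.} Put $\rho=|Y-\Phi X|^2/(N\sigma^2)$ and $\zeta_N=\sqrt N(\rho-1)$. Then
\[
\zeta_N=t\textstyle\sum_k(E_k^2/\sigma^2-1)-tZ_N^\top V_N^{-1}Z_N .
\]
So $\zeta_N$ is bounded in $L^2$, and
\begin{equation}\label{eq:skew}
\E[Z_N\zeta_N]=\mu_3\sigma^{-4}V_N\bar\phi_N+O(t).
\end{equation}
With $b_N=X^\top R_NV_NR_NX$ and $\tau=\Tr(V_NR_N)$, we have
\[
|Y-\Phi\thR|^2=\sigma^2(N\rho+t^2b_N),\qquad d=n-t^2\tau\in[0,n].
\]
Hence $NF_{\rm SURE}/\sigma^2$ equals $W(X,V_N,R_N)$, up to terms free of $P$. By the mean value theorem, $NF_{\rm GCV}/\sigma^2$ equals, up to such terms,
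\begin{equation}\label{eq:gcvcost}
b_N\nu(d)-2\alpha\rho\,\tau(1-\tilde d/N)^{-3},\qquad d\le\tilde d\le n .
\end{equation}
Let $\hat R$ be the selected $R_N$. On $G$, \eqref{eq:coercive} gives $\|\hat R\|\le C$ for SURE and $\|\hat R\|\le C(1+\rho)$ for GCV.

Put $\lambda=1$ for SURE and $\lambda^2=\rho(1-n/N)^{-3}/\nu(n)$ for GCV. In the latter case $\sqrt N(\lambda-1)=\zeta_N/2+o_p(1)$. For bounded $\rho$ and $R_N$, the expression \eqref{eq:gcvcost} equals $\nu(n)\lambda^2W(X/\lambda,V_N,R_N)+O(t^4)$. Therefore, in both cases, $\hat R$ minimizes $W(X/\lambda,V_N,R_N(\cdot))$ up to $o(t^2)$ on the event $G'=G\cap\{|\lambda-1|\le r\}$.

\emph{Step 4: linearization.} Let $\mathcal H$ be the Hessian of $w$ at $y_0$, and let $y_N=(\theta_0,V_N)$. Put $d_N=\nabla w(y_0)+\mathcal H(y_N-y_0)$ in case (a), and $d_N=\nabla w(y_N)$ in case (b). By Step 2, the functions
\[
f_N(z)=-N[w_N(y_N+tz)-w(y_N)-td_N^\top z]
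\]
are $O(1+|z|^2)$ for $|tz|$ below a fixed radius. They converge locally uniformly to a constant minus $\frac12z^\top\mathcal Hz$.

Let $Z_N'=\sqrt N(X/\lambda-\theta_0)$ and $T_N=(Z_N',0)$, which is tight. Taylor's formula for $W(\cdot,\hat R)$ gives the hypothesis of Lemma \ref{lem:subgrad} on $G'$. Applying it along subsequences, we obtain
\[
\sqrt N[\nabla W(X/\lambda,V_N,\hat R)-d_N]=\mathcal HT_N+o_p(1),
\]
and the left side is at most $C(1+|Z_N'|)$ on $G'$. After decreasing $r$, we may apply \eqref{eq:Psi} on $G'$. With $u_N=\Psi(y_N,d_N)\to u_0$, this gives
\[
\sqrt N(\hat RX/\lambda-u_N)=JZ_N'+o_p(1),
\]
with the same type of bound. Here $J$ is the Jacobian at $\theta_0$ of $x\mapsto\Psi((x,V),\nabla w(y_0)+\mathcal H(x-\theta_0,0))$. The same argument, with $w$ for $w_N$, $y_0$ for $y_N$, deterministic points $x_j\to\theta_0$ and $t=|x_j-\theta_0|$, shows that $u$ is differentiable at $\theta_0$ with Jacobian $J$.

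Since $Z_N'=Z_N-\sqrt N(\lambda-1)\theta_0+o_p(1)$, we get
\[
\sqrt N(\hat RX-u_N)=JZ_N+\sqrt N(\lambda-1)(u_0-J\theta_0)+o_p(1).
\]
The left side is at most $C(1+|Z_N|+|\zeta_N|)$ on $G'$. This also holds on $G\setminus G'$, where $|\rho-1|\ge c$ and $\|\hat R\|\le C(1+\rho)$. Apply Lemma \ref{lem:risk} with $\hat s=-\hat RX$ and $p_N=-u_N$. The integrand is uniformly integrable, because $|Z_N||\zeta_N|$ is bounded in $L^{4/3}$ and $|\hat s|^21_G\le C(1+t^2\zeta_N^2)$. With \eqref{eq:skew}, we obtain \eqref{eq:sure} and \eqref{eq:gcv}.

\subsection*{A.7. Proof of Corollary \ref{cor:sstc}}

We first describe the curve \eqref{eq:Rgamma}. Let $j=3$ for SS and $j=1$ for TC. The matrix with entries $\gamma^{-j(k+l)/2}[K(\gamma)]_{k,l}$ tends to a positive multiple of $I$ as $\gamma\to0$. Hence $R(0)=e_ne_n^\top$. The matrix $K(1)$ is a positive multiple of the all-ones matrix, so $R(1)$ annihilates the all-ones vector. Thus $R(0)$ and $R(1)$ are singular and distinct. Since $[K]_{2,2}/[K]_{1,1}=\gamma^j$, the curve is injective on $[0,1]$, and $R'\ne0$ on $(0,1)$.

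Optimizing the scale gives, for $x\in\Omega_\cP$,
\[
w(x,A)=\frac{-\alpha^2}{\min\limits_{0\le\gamma\le1}\Xi(x,A,\gamma)},\quad
\Xi=\frac{x^\top R(\gamma)AR(\gamma)x}{[\Tr AR(\gamma)]^2}.
\]
Put $S(\gamma)=V^{1/2}R(\gamma)V^{1/2}/\Tr(VR(\gamma))$ and $v=V^{-1/2}x$. Then $\Tr S=1$ and $\Xi(x,V,\gamma)=v^\top S(\gamma)^2v$.

\emph{Uniqueness.} For $\gamma\ne\gamma'$, the matrix $M(\gamma,\gamma')=S(\gamma)^2-S(\gamma')^2$ is indefinite. Otherwise, operator monotonicity of the square root would order two distinct matrices with equal trace. So its kernel has dimension at most $n-2$. The matrix $M(\frac12,0)$ is positive definite on the hyperplane $\ker S(0)$ and is indefinite, so it is nonsingular. Hence the pairs at which the rational function $\det M$ vanishes form a set of dimension at most one. The union of the kernels of $M(\gamma,\gamma')$ over $\gamma\ne\gamma'$ is therefore null. The minimum over $\gamma$ is locally Lipschitz in $v$. Wherever it is differentiable, two minimizers satisfy $M(\gamma,\gamma')v=0$. So the minimizer is unique for almost every $v$.

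\emph{Interior minimizers.} For $0<\gamma<1$, the matrix $(S^2)'=SS'+S'S$ is nonzero, and $\Tr[S^{-1}(S^2)']=2\Tr S'=0$. So it is indefinite. The union of its kernels over $\gamma$ is semialgebraic of dimension at most $n-1$, and thus has a null closure. Off this closure, $(v,\gamma)\mapsto v^\top(S^2)'v$ is a submersion. By the parametric form of Sard's theorem, for almost every $v$ all its zeros in $\gamma$ are simple. At a unique interior minimizer, the implicit function theorem then shows that $w$ is smooth near $(x,V)$.

\emph{Endpoints.} Let $\delta$ be the distance to an endpoint, and write $R=R_0+\delta^kR_k+\cdots$ with $R_k\ne0$. As $\Tr R_k=0$, this matrix is not proportional to $R_0$. So $S=S_0+\delta^kS_k+\cdots$ with $S_k\ne0$ and $\Tr S_k=0$. If $S_0S_k+S_kS_0=0$, then $S_k$ is supported on $\ker S_0$. There it is positive semidefinite because $S\succeq0$, which contradicts its zero trace.

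Now $\partial_\delta\Xi=\delta^{k-1}\tilde\Xi(x,A,\delta)$ with $\tilde\Xi$ continuous, and $\tilde\Xi(x,V,0)=k\,v^\top(S_0S_k+S_kS_0)v$ is nonzero for almost every $v$. If the endpoint is the unique minimizer, this number is positive. The endpoint then remains the minimizer near $(x,V)$, and $w$ is again smooth there.

\subsection*{A.8. Proof of Example \ref{ex:smooth}}

The terms of the sum have disjoint supports within $|\theta-\eta|<1$, have integral zero, and have uniformly bounded second derivatives. The density is positive, and it lies between $1-(\theta-\eta)^2$ and $1-\frac16\min\{(\theta-\eta)^2,1\}$. So the envelope of the densities is one, and $M_N(x)=\max_\eta m_N(x|\eta)$ lies in $[1-t^2,1]$. Also $m_N(x|\eta)\le1-\frac1{12}\min\{(x-\eta)^2,1\}$, so all maximizers satisfy $|x-\eta|\le4t$.

Since $m_N\le1$ and $m_N''$ is bounded, $m_N'=O(t)$ at a maximizer. This derivative equals $M_N'$ almost everywhere. Hence $\hat s=M_N'(X)+O(t^3)$ almost surely. By \eqref{eq:loss} and integration by parts,
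\[
\Delta_N=2\cL\big(N[M_N(\theta_0+t\,\cdot)-1]\big)+O(t^2).
\]

Take $t=t_j$ and $x-\eta=tv$ with $|v|\le4$. The terms of index above $j$ contribute $O(t_{j+1}^2)$ to $m_N$. Those of index below $j$ contribute at most $t^2\E[(v+Z)^21_{\{|v+Z|\ge j\}}]$. Both are $o(t^2)$. Therefore $N[M_N(x)-1]=F(x/t)+o(1)$ uniformly in $x$, where
\[
F(y)=\max_{|v|\le4}\Big[-\frac{1+v^2}2+\frac16\cos(y-v)\tilde\chi(v)\Big]
\]
and $\tilde\chi(v)=\E\chi(v+Z)$. We have $\tilde\chi(0)=0$, $\tilde\chi'(0)>0$ and $|\tilde\chi'|\le1$. These give $F(0)>-\frac12=F(\pi/2)$.

Along $N=(j!)^2$, we thus have $\Delta_N=\tilde F(j!\,\theta_0)+o(1)$, where $\tilde F(y)=2\cL(F(y+\cdot))$. The $k$th Fourier coefficient of $\tilde F$ is $-2k^2e^{-k^2/2}$ times that of $F$. So $\tilde F$ is continuous, periodic and not constant. By Weyl's theorem on distinct integer multiples \cite[Chapter 1, Theorem 4.1]{KN}, $j!\,\theta_0$ is equidistributed modulo $2\pi$ for almost every $\theta_0$. For these $\theta_0$, $\Delta_N$ has no limit.

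\subsection*{A.9. Proof of Example \ref{ex:sure}}

The matrices $R_1,R_2$ have the same trace, and
\[
R_i^2=A_0+c_iv_iv_i^\top,\qquad A_0=\diag(10,10,3),
\]
with $v_1=e_1$, $v_2=e_1+e_3$ and $c_i>0$. Since $A_0$ commutes with $O_\gamma$,
\[
W(x,I,O_\gamma R_iO_\gamma^\top)=x^\top A_0x+c_i(x^\top O_\gamma v_i)^2-2\Tr R_i .
\]
At $x=e_2$ we have $x^\top O_\gamma v_i=\sin\gamma$. So for $x$ near $e_2$, each of the two arcs $i=1,2$ has a unique nondegenerate minimizer $\gamma_i(x)$, with $\gamma_i(e_2)=0$ and $\nabla\gamma_i(e_2)=-v_i$. The corresponding value functions $w_i$ are smooth near $(e_2,I)$, and $w_1(x,I)=w_2(x,I)$.

At $x=e_2$, both arcs give $u_0=\sqrt{10}\,e_2$, and the Jacobians are $J_i=R_i-(R_ie_1-\sqrt{10}\,e_1)v_i^\top$. Hence
\[
\Tr J_1=2\sqrt{10}+\sqrt3,\qquad\Tr J_2=2\sqrt{10}+2 .
\]
By Theorem \ref{thm:sure}(b) and continuity, the two arcs, used separately, have different XMSE at all $\theta_0$ near $e_2$.

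Finally, $\nabla_A(w_1-w_2)(e_2,I)=-2(R_1-R_2)$. So, uniformly for $x$ near $e_2$, the difference $(w_1-w_2)(x,V_N)$ has size at least $ct$ and sign $(-1)^{N+1}$. The finite-sample corrections in \eqref{eq:wN} are only $O(t^2)$. Thus, when $X$ is near $e_2$, SURE selects the first arc for even $N$ and the second for odd $N$. Lemma \ref{lem:risk} completes the proof.

\end{document}
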